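# Tangential LS–category of fibre bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fibres of a bundle $F\to E\to B$ of manifolds form a foliation $\mathcal F$ of $E$. For closed $F$ we show that the tangential Lusternik–Schnirelmann category $\operatorname{cat}\mathcal F$ is at most $k$ if and only if an associated fibration over $B$ has a section. Its fibre $C_k(F)$ depends only on the homotopy type of $F$. For $2k>\dim F$ the lifting problem has a single obstruction.

For homotopy $p$–spheres we identify $C_k(F)$ for every $k$, which solves a problem of Singhof and Vogt. If $p/2<k<p$, then $\operatorname{cat}\mathcal F\le k$ exactly when the $k$–th power of the Euler class vanishes in the $(p-k-1)$–truncation of stable cohomotopy. As a consequence of the case $k=1$ we determine the tangential category of every $2$–dimensional $C^2$–foliation of a closed manifold. The fibration $S^2\to\mathbb CP^3\to S^4$ has category $2$, while some $2$–sphere bundles without sections have category $1$.

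## 0 Introduction

The Lusternik–Schnirelmann category $\operatorname{cat}X$ of a space $X$ is one less than the minimal size of an open cover whose members can be contracted in $X$. By work of Ganea and Schwarz (see [4]), a connected CW–complex has category at most $k$ exactly when the $(k+1)$–fold fibrewise join of its path fibration has a section. This puts the invariant within reach of obstruction theory. We study its version for foliations, due to Colman and Macías-Virgós [3].

**Definition 0.1** Let $\mathcal F$ be a foliation of $M$. An open set $U\subset M$ is *tangentially categorical* if its inclusion can be deformed, each point moving inside its leaf, to a map which is constant on every leaf of $\mathcal F|U$. We write $\operatorname{cat}\mathcal F\le k$ if $k+1$ such sets cover $M$.

The category of any leaf is a lower bound for $\operatorname{cat}\mathcal F$. Further lower bounds come from foliated cohomology and from secondary classes [2, 3]. Singhof and Vogt proved that $\operatorname{cat}\mathcal F\le\dim\mathcal F$ for $C^2$–foliations [18, Theorem 5.2], with equality if $M$ is closed and the leaves are aspherical [19]. Answering a question of Hurder, Doeraene, Macías-Virgós and Tanré [7] gave a description of Ganea type. It involves stratified sections and an infimum over all transverse subsets, so it is not a lifting problem of ordinary homotopy theory.

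The invariant has remained unknown even for sphere bundles. These play a special role: by [19, Theorem 5.1], a $C^1$–foliation of a closed manifold with dimension at least $2$ and category at most $1$ is a homotopy sphere bundle. Problem 5.4 of [19] asks for the category of such bundles, and $\mathbb CP^3\to S^4$ is named there as an open case. We solve this problem by first turning the tangential category of any bundle with closed fibres into an ordinary lifting problem.

**Notation** Throughout, $F$ is a closed connected smooth manifold of dimension $p\ge2$, and $\pi\colon E\to B$ is a locally trivial bundle with fibre $F$ over a connected smooth manifold. Except in Corollary 0.4, $\mathcal F$ is the foliation of $E$ by the fibres. If a space or spectrum $X(F)$ is constructed naturally from $F$, then $X(E)$ is the corresponding family over $B$. We write $X^{*k}$ for the $k$–fold join and $\tau_{\le r}$ for Postnikov truncation. Colimits are homotopy colimits.

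Let $\mathcal D$ be the $\infty$–category of nonempty finite sets $S$ equipped with a map to $F$. Fix $k\ge0$. Replace $S\to F$ by a fibration, let $J(S)\to F$ be the fibrewise join of $k+1$ copies of it, and let $\Gamma J(S)$ be the space of sections. When $S$ is a point, $J(S)$ is the Ganea fibration. Put
$$C_k(F)=\operatorname*{colim}_{S\in\mathcal D}\ \Gamma J(S).$$

**Theorem 0.2** *We have $\operatorname{cat}\mathcal F\le k$ if and only if $C_k(E)\to B$ has a section.*

To state the answer for spheres, put
$$Z_k(F)=\operatorname*{colim}_{S\in\mathcal D}\ \tau_{\le p-1}\big(S^{*(k+1)}\big).$$
Without the truncation this colimit would be $F^{*(k+1)}$, so the first join factor gives a map $\iota\colon F\to Z_k(F)$. We call a map from $E$ to a fibration over $B$ *fibrewise inessential* if it is homotopic over $B$ to $s\circ\pi$ for some section $s$.

Let $R_r=\tau_{\le r}\mathbb S$ be the truncated sphere spectrum. A homotopy sphere bundle has an Euler class $e$ in twisted $R_r$–cohomology, the image of its stable cohomotopy Euler class. For $r=0$ this is the classical Euler class in $H^{p+1}(B;\mathbb Z^w)$, where $w$ is the orientation character of the bundle. Our main result is the following.

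**Theorem 0.3** *Let $F$ be a homotopy $p$–sphere. Then $1\le\operatorname{cat}\mathcal F\le p$, and for $1\le k<p$ the following hold.*

1. *$\operatorname{cat}\mathcal F\le k$ if and only if $\iota\colon E\to Z_k(E)$ is fibrewise inessential.*
2. *$\operatorname{cat}\mathcal F=1$ if and only if the inclusion $E\to E*_BE$ of the first factor is fibrewise inessential.*
3. *If $\operatorname{cat}\mathcal F\le k$, then $e^k=0$ in twisted $R_{p-k-1}$–cohomology. The converse holds if $2k>p$, and also if $\dim B<(k+1)p$.*
4. *For $k\ge2$, the condition in (1) holds over $B$ as soon as it holds over the $3p(p-2)$–skeleton of a triangulation of $B$.*

Thus for $p\ge3$, and over a base of any dimension, $\operatorname{cat}\mathcal F=p$ if and only if the ordinary class $e^{p-1}$ is nonzero. Every value from $1$ to $p$ occurs, although all leaves have category $1$. Combining (2) with [19, Theorem 5.1] and [18, Theorem 5.2] we obtain:

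**Corollary 0.4** *A $C^1$–foliation of dimension at least $2$ of a closed connected manifold $E$ has category $1$ if and only if its leaves are the fibres of a homotopy sphere bundle $E\to B$ for which $E\to E*_BE$ is fibrewise inessential. All other $2$–dimensional $C^2$–foliations of closed connected manifolds have category $2$.*

We will see that $\mathbb CP^3\to S^4$ has category $2$, and that its pullback by a map of degree $2$ has category $1$ but no section.

For an arbitrary fibre we define in Section 3 a class $\theta_k(E)$. It is the product of the fundamental class of the fibre with the $k$–th power of an Euler class, with coefficients in $R_{p-k-1}$.

**Theorem 0.5** *Let $F$ be arbitrary. Then $\operatorname{cat}\mathcal F\le p$, and for $1\le k<p$ the following hold.*

1. *If $2k>p$ and $\operatorname{cat}F\le k$, there is a class $o_k(E)$ in a twisted generalized cohomology group of $B$, natural under pullback, which vanishes if and only if $\operatorname{cat}\mathcal F\le k$.*
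2. *If $\operatorname{cat}\mathcal F\le k$, then $\theta_k(E)=0$. The converse holds if $2k>p$ and $F$ is $(p-k)$–connected.*
3. *If $E$ is $(k(p+1)-1)$–connected, then $\operatorname{cat}\mathcal F>k$.*

**Corollary 0.6** *If a compact connected Lie group of dimension $p\ge2$ acts smoothly and freely on a $(p^2-2)$–connected manifold, the foliation by orbits has category $p$.*

For example, the orbits of $U(r)$ on the Stiefel manifold of $r$–frames in $\mathbb C^N$ have category $r$ by [17], whereas the foliation has category $r^2$ for large $N$.

The paper is arranged as follows. Section 1 realizes $C_k(F)$ as the classifying space of a topological category and proves Theorem 0.2. Section 2 measures how far the colimit over $\mathcal D$ is from commuting with $\Gamma$. This yields Theorem 0.5 in Section 3 and Theorem 0.3 in Section 4. Section 5 evaluates the criterion for category $1$.

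**Remark on the hypotheses** The base need not be compact, and the transition functions need only be homeomorphisms. For $2\le k\le p/2$ and $\dim B\ge(k+1)p$, Theorem 0.3 gives an exact criterion with finitely many obstructions, but we do not reduce it to one characteristic class.

Ganea spaces relative to a transverse set appear in [7]. The condition in Theorem 0.3(2) is a fibrewise form of the one defining the relative category of Doeraene and El Haouari [6]. Section 1 adapts Segal's passage from cocycles to classifying maps [16], using the description of a geometric realization by step functions found in Drinfeld [9]. Lemmas 2.2 and 2.3 are known; see [1] and [15, Section 5.5.6]. For stable Euler classes as obstructions to sections see [5, 13].

## 1 The classifying space of labelled categorical covers

In this section we work with compactly generated spaces. For a nonempty finite set $S$ and $x\in F^S$, the space
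$$\{(s,\gamma)\in S\times F^I:\gamma(1)=x_s\}$$
is fibred over $F$ by $\gamma(0)$. Let $J(x)\to F$ be the fibrewise join of $k+1$ copies of it, with Milnor's topology. A section of $J(x)$ is a family $w=(t_i,\ell_i,h_i)_{0\le i\le k}$ of the following kind:

- the $t_i\colon F\to[0,1]$ are continuous and have sum $1$;
- the *labelling* $\ell_i\colon\{t_i>0\}\to S$ is locally constant;
- $h_i\colon\{t_i>0\}\to F^I$ is continuous, and $h_i(y)$ runs from $y$ to $x_{\ell_i(y)}$.

The union of the $J(x)$ is a Hurewicz fibration over $F^S\times F$: apply a lifting function for $F^I\to F\times F$ in each join coordinate. Hence the space $W_S$ of all pairs $(x,w)$, with the compact-open topology, is a Hurewicz fibration over $F^S$.

Define a topological category $\mathcal W$ whose spaces of objects and morphisms are
$$\bigsqcup_S W_S\qquad\text{and}\qquad\bigsqcup_{\alpha\colon S\to S'}W_S\times_{F^S}F^{S'}.$$
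The morphism given by $\alpha$, $(x'\alpha,w)$ and $x'$ goes from $(x'\alpha,w)$ to $(x',\alpha_*w)$, where $\alpha_*$ replaces $\ell_i$ by $\alpha\ell_i$. Here $S$ runs through the sets $\{1,\dots,m\}$, $m\ge1$. Any other nonempty finite set that occurs is identified with one of these by a fixed bijection. The homeomorphism group of $F$ acts continuously on $\mathcal W$ and on its classifying space $|\mathcal W|$. So we have an associated bundle $|\mathcal W|(E)\to B$.

**Proposition 1.1** *There is a natural equivalence $|\mathcal W|\simeq C_k(F)$.*

*Proof.* The nerve of $\mathcal W$ maps to the simplicial space
$$[n]\longmapsto\bigsqcup_{S_0\to\dots\to S_n}F^{S_n},$$
which is a Segal space presenting $\mathcal D$. In degree $n$ this map is the pullback of the fibrations $W_{S_0}\to F^{S_0}$ along the initial vertex map. It therefore presents the left fibration classified by $S\mapsto\Gamma J(S)$. The realization of the total space of a left fibration is the colimit of the functor classifying it [14, Corollary 3.3.4.6]. ∎

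Suppose that $U_0,\dots,U_k$ is a tangentially categorical cover of $E$ with deformations $h_i$. Choose a partition of unity $(t_i)$ with $K_i=\operatorname{supp}t_i\subset U_i$. Put $U=\bigsqcup U_i$ and $K=\bigsqcup K_i$, and let $c\colon U\to E$ be the end map of the deformations. The projection $\pi\colon U\to B$ is open. Its restriction to $K$ is proper and onto.

**Lemma 1.2** *There are a locally finite open cover $(V_\nu)$ of $B$ and finite sets $S_\nu$, together with an open set $A_s\subset U|V_\nu$ and a section $x_s\colon V_\nu\to E$ for each $s\in S_\nu$, such that*

1. *the $A_s$, $s\in S_\nu$, are disjoint and cover $K|V_\nu$;*
2. *$c=x_s\circ\pi$ on $A_s$.*

*Proof.* Let $b\in B$. The compact set $K_b$ meets only finitely many components of the manifold $U_b$. In each of these choose a connected, relatively compact open set $D_s$ containing its intersection with $K_b$.

Trivialize $E$ near $b$. For a small open neighbourhood $V$ of $b$, the disjoint sets $A_s=V\times D_s$ lie in $U$ by compactness. They cover $K|V$ because $K\to B$ is closed. Since $D_s$ is connected, $c$ is constant on every $\{b'\}\times D_s$, and this defines $x_s$. Now pass to a locally finite refinement of the sets $V$. ∎

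*Proof of Theorem 0.2.* Forgetting $x$ and the labellings defines a continuous equivariant map from the objects of $\mathcal W$ to the space of sections of the $(k+1)$–fold fibrewise join of $F^I\to F$. It takes the same value at the source and target of each morphism, so it extends to $|\mathcal W|$.

A section of $|\mathcal W|(E)$ therefore gives continuous functions $t_i$ on $E$ with sum $1$, and fibrewise deformations $h_i$ of the open sets $\{t_i>0\}$. On each fibre the end map of $h_i$ is locally constant. Thus $\operatorname{cat}\mathcal F\le k$.

Conversely, assume $\operatorname{cat}\mathcal F\le k$ and apply Lemma 1.2. Choose functions $\varphi_\nu\colon B\to[0,1]$ with support in $V_\nu$ and $\max_\nu\varphi_\nu=1$. Let $\nu\ne\nu'$, $s\in S_\nu$ and $s'\in S_{\nu'}$. The set $\pi(A_s\cap A_{s'}\cap K)$ is closed in $V_\nu\cap V_{\nu'}$. It lies in the open set $\pi(A_s\cap A_{s'})$, on which $x_s=x_{s'}$. So there is a continuous function $d_{ss'}\colon V_\nu\cap V_{\nu'}\to[0,1]$ with
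$$d_{ss'}=0\ \text{ on }\ \pi(A_s\cap A_{s'}\cap K),\qquad x_s=x_{s'}\ \text{ on }\ \{d_{ss'}<1\}.\tag{1}$$

For $b\in B$ and $r\in[\frac13,\frac23]$ put
$$S(b,r)=\Big\{(s_\nu)\in\prod_{\varphi_\nu(b)>r}S_\nu\ :\ d_{s_\nu s_{\nu'}}(b)\le r\text{ whenever }\nu\ne\nu'\Big\}.$$
By the second half of (1), each tuple determines a point $x_{s_\nu}(b)$ of $E_b$ which is independent of $\nu$. Each $y\in K_b$ determines a tuple by the condition $y\in A_{s_\nu}$. This tuple is locally constant in $y$, and it lies in $S(b,r)$ by the first half of (1). Together with the restrictions of the $t_i$ and $h_i$, these data form an object $w(b,r)$ of the category $\mathcal W$ of the fibre $E_b$.

For $r\le r'$, omitting coordinates gives a morphism $w(b,r)\to w(b,r')$. So $w(b,-)$ is a functor on $[\frac13,\frac23]$ with finitely many jumps. Its successive values form a simplex of the nerve. Let $\sigma(b)$ be the point of this simplex whose barycentric coordinates are three times the lengths of the intervals of constancy.

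It remains to show that $\sigma$ is continuous. Every point of $B$ has a neighbourhood $O$ over which $E$ is trivial, which meets $\operatorname{supp}\varphi_\nu$ for only finitely many $\nu$, and which lies in $V_\nu$ for those $\nu$. List the corresponding functions $\varphi_\nu$ and $d_{ss'}$, together with the constants $\frac13$ and $\frac23$, in some order $g_1,\dots,g_N$. Let $O'\subset O$ be the closed set on which $g_1\le\dots\le g_N$. Finitely many such sets cover $O$, so it suffices to treat one nonempty $O'$.

Let $g_u=\frac13$ and $g_v=\frac23$ be the two constants. For $u\le l<v$, repeat the definition of $S(b,r)$, reading "$g_i(b)\le r$" as "$i\le l$" and "$g_i(b)>r$" as "$i>l$". This gives a set which is independent of $b$. On $O'$ we have $g_i\le\frac23$ for $i\le l$, and $g_i\ge\frac13$ for $i>l$. Hence the product is taken over at least one $\nu$, and (1) applies as before. We obtain a chain of morphisms
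$$w_u(b)\to\dots\to w_{v-1}(b)$$
which is continuous in $b\in O'$. The point $\sigma(b)$ lies on this simplex and has the coordinates $3(g_{l+1}(b)-g_l(b))$. So $\sigma$ is a continuous section. ∎

## 2 Sifted colimits and spaces of sections

From now on all constructions take place in the $\infty$–categories of spaces and spectra. A map is *$r$–connected* if its homotopy fibres are $(r-1)$–connected. The comparison maps below are natural in $F$, so they induce maps of families over $B$. Base points and cell structures are chosen only to check that such maps are equivalences.

The $\infty$–category $\mathcal D$ is nonempty and has binary coproducts. It is therefore sifted, and colimits of spaces over it commute with finite products [14, Section 5.5.8]. Consequently they commute with joins.

For $y\in F$ let $\mathcal D_*=\mathcal D_{\{y\}/}$. It has an initial object, and wedges provide coproducts, so it is sifted as well. The functor $\mathcal D_*\to\mathcal D$ has a left adjoint and is thus cofinal. In what follows a *diagram* is indexed by $\mathcal D$ or $\mathcal D_*$.

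Put $N(S)=S^{*(k+1)}$. This is a wedge of $k$–spheres up to homotopy. Forgetting paths gives a map $J(S)\to F\times N(S)$ over $F$.

**Lemma 2.1**

1. *We have $\operatorname{colim}S=F$, $\operatorname{colim}J(S)=F$ and $\operatorname{colim}N(S)=F^{*(k+1)}$. The colimit of the maps $J(S)\to N(S)$ is the inclusion $\iota$ of the first factor.*
2. *If $F$ is $r$–connected, $r\ge1$, then $J(S)\to F\times N(S)$ is $(r+k)$–connected.*

*Proof.* The first colimit is the classifying space of the $\infty$–category of pairs $(S\to F,\ s\in S)$. The pairs with $S=\{s\}$ form a coreflective subcategory, which is equivalent to $F$. The other two colimits follow, since our colimits commute with joins and with passing to fibres over $F$. The first factor inclusion $S\to J(S)$ becomes an equivalence in the colimit, and this identifies the map with $\iota$.

On fibres the map in (2) is the join of $k+1$ copies of the $r$–connected map $S\times\Omega F\to S$. Joining a map with a nonempty space raises its connectivity by at least one. Change one factor at a time. ∎

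**Lemma 2.2** *Let $X\to Z\leftarrow Y$ be diagrams of spaces such that all values of $Z$ are connected. Then*
$$\operatorname{colim}(X\times_ZY)\simeq\operatorname{colim}X\times_{\operatorname{colim}Z}\operatorname{colim}Y.$$

*Proof.* Over $\mathcal D_*$ we can choose compatible base points in $Z$, so $Z=BG$ for a diagram $G$ of group objects. Let $X_0$ and $Y_0$ be the fibres. Then $X$, $Y$ and $X\times_ZY$ are the homotopy orbit spaces of $X_0$, $Y_0$ and $X_0\times Y_0$. Finite products and bar constructions commute with sifted colimits. So the colimits have the same description, with the group $\operatorname{colim}G$. ∎

**Lemma 2.3** *Let $T$ be a finite complex of dimension at most $p$, and let $X$ be a diagram of spaces over $T$ with $(p-1)$–connected fibres. Then $\operatorname{colim}\Gamma X\to\Gamma\operatorname{colim}X$ is an equivalence.*

*Proof.* Use induction on the dimension and on the number of cells. The claim is clear if $T$ is empty or contractible. If $T=T'\cup e^j$ with $j=\dim T$, then $\Gamma X$ is the pullback of the section spaces over $T'$ and $D^j$, taken over the section space over $S^{j-1}$. The last of these is connected because $j\le p$. Apply Lemma 2.2. ∎

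The fibres of $J(S)$ are joins of $k+1$ nonempty spaces, so they are $(k-1)$–connected. By Lemmas 2.1 and 2.3, $C_p(F)$ is contractible. Hence $\operatorname{cat}\mathcal F\le p$. For smaller $k$ the next result allows us to discard the homotopy groups of the fibres in degrees $\ge p$.

**Proposition 2.4** *Let $X\to Y$ be an objectwise $p$–connected map of diagrams of spaces over $F$. Assume that either*

- *(a) the fibres of $Y$ and the spaces $\Gamma Y$ are connected, or*
- *(b) the fibres of $Y$ are simply connected.*

*Then the following square is a pullback:*
$$\begin{array}{ccc}\operatorname{colim}\Gamma X&\longrightarrow&\operatorname{colim}\Gamma Y\\ \downarrow&&\downarrow\\ \Gamma\operatorname{colim}X&\longrightarrow&\Gamma\operatorname{colim}Y.\end{array}$$

*Proof.* (a) Work over $\mathcal D_*$ and choose a section of $Y$ at the initial object. Let $X'$ be the pullback of $X$ along the resulting natural section. Its fibres are $(p-1)$–connected. By Lemma 2.2 the fibres of the two rows are $\operatorname{colim}\Gamma X'$ and $\Gamma\operatorname{colim}X'$. These agree by Lemma 2.3. This suffices, since $\operatorname{colim}\Gamma Y$ is connected.

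(b) Consider the functorial Moore–Postnikov tower
$$X\to\dots\to X_j\to X_{j-1}\to\dots\to X_{p-1}=Y.$$
For $j\ge p$ the fibres of $X_j\to X_{j-1}$ are of type $K(A,j)$. The local system $A$ comes from $F$, because the fibres of $X_{j-1}\to F$ are simply connected. By naturality of Postnikov invariants [14, Section 7.2.2] we have $X_j=X_{j-1}\times_MF$ as diagrams, where $M$ is the fibrewise $K(A,j+1)$ over $F$ with its zero section.

The fibres of $M$ are $p$–connected, so the spaces $\Gamma M$ are connected. By Lemma 2.2 both $\operatorname{colim}\Gamma$ and $\Gamma\operatorname{colim}$ preserve this pullback. By Lemma 2.3 they agree on $M$ and on $F$. So the claim holds for $X_j\to X_{j-1}$, and hence for $X_j\to Y$. Finally, both functors send $X\to X_j$ to a $(j+1-p)$–connected map. Let $j$ tend to infinity. ∎

## 3 The obstruction in the stable range

For a space $X$ let $X^\diamond$ be the cofibre of $X_+\to S^0$, with its canonical map $a_X\colon S^0\to X^\diamond$. Then
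$$(X*Y)^\diamond=X^\diamond\wedge Y^\diamond,\qquad a_{X*Y}=a_X\wedge a_Y.$$
For a map $u$ of spectra or of modules let $\operatorname{Null}(u)$ be its space of nullhomotopies. If $R$ is $\mathbb S$ or one of the commutative ring spectra $R_r$, there is a natural map $X\to\operatorname{Null}(R\wedge a_X)$, where $R\wedge a_X$ is regarded as a map of $R$–modules.

**Lemma 3.1**

1. *If $X$ is $(n-1)$–connected, $n\ge1$, then $X\to\operatorname{Null}(\mathbb S\wedge a_X)$ is $(2n-1)$–connected. If $X$ is a wedge of $n$–spheres, then $X\to\operatorname{Null}(R_r\wedge a_X)$ is $\min\{2n-1,\,n+r+1\}$–connected.*
2. *If $u\colon\mathbb S\to M$ is a map from the constant diagram to a diagram of $0$–connected spectra, then $\operatorname{colim}\operatorname{Null}(u)\simeq\operatorname{Null}(\operatorname{colim}u)$.*

*Proof.* After a choice of base point, the maps in (1) are the stabilization map $X\to\Omega^\infty\Sigma^\infty X$ and its composite with the map to $\Omega^\infty(R_r\wedge X)$. So (1) follows from Freudenthal's theorem. Part (2) follows from Lemma 2.2, since $\Omega^\infty$ preserves sifted colimits of connective spectra [15, Proposition 1.4.3.9]. ∎

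*Proof of Theorem 0.5(1).* Let $Y(S)\to F$ have fibres $\operatorname{Null}(\mathbb S\wedge a_{J(S)_y})$, $y\in F$. Since $2k>p\ge2$, these fibres are simply connected and $J(S)\to Y(S)$ is $p$–connected. By Lemmas 2.1 and 3.1(2), both diagrams have colimit $F$. Proposition 2.4(b) gives $C_k(F)\simeq\operatorname{colim}\Gamma Y(S)$.

Let $M(S)$ be the spectrum of sections of $y\mapsto\Sigma^\infty J(S)_y^\diamond$, and let $u_S\colon\mathbb S\to M(S)$ be given by the maps $a_{J(S)_y}$. Then $\Gamma Y(S)=\operatorname{Null}(u_S)$. This space is nonempty because $\operatorname{cat}F\le k$. So $u_S$ lies in the base component $\Omega^\infty\tau_{\ge1}M(S)$ of $\Omega^\infty M(S)$. By Lemma 3.1(2),
$$C_k(F)\simeq\operatorname{Null}\Big(\mathbb S\xrightarrow{\ o\ }O_k(F)\Big),\qquad O_k(F)=\operatorname{colim}\tau_{\ge1}M(S).$$
Over $B$ the map $o$ defines a class $o_k(E)$ in degree $0$ cohomology with coefficients in the family $O_k(E)$. It vanishes exactly when $C_k(E)$ has a section. ∎

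We now construct the explicit obstruction. Let $1\le k<p$ and $R=R_r$ with $0\le r\le p-k-1$. Tensor products and mapping spaces of modules are taken over $R$. Put
$$D=R\wedge F^\diamond,\qquad e=R\wedge a_F\colon R\to D,\qquad \mu\colon L=\tau_{\ge p+1}D\to D,$$
$$\theta_k=\mu\otimes e^{\otimes k}\colon L\to D^{\otimes(k+1)}.$$
For $r=0$ and orientable $F$, the map $\mu$ is the fundamental class. For a homotopy sphere $F$, the map $e$ is the Euler class. The class $\theta_k(E)$ of the introduction is the homotopy class of $\theta_k$ as a map of families over $B$, for $r=p-k-1$.

For a module map $a\colon R\to H$, the cofibre sequence $R\wedge F_+\to R\to D$ gives
$$\operatorname{Map}(F,\operatorname{Null}(a))\simeq\operatorname{Map}_{R/}(D,H).\tag{2}$$
The right side is the space of module maps under $R$. For $f\colon F\to X$, the composite $F\to X\to\operatorname{Null}(R\wedge a_X)$ corresponds to $R\wedge f^\diamond$. In particular, $\iota\colon F\to F^{*(k+1)}$ corresponds to $\mathrm{id}_D\otimes e^{\otimes k}$.

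**Proposition 3.2** *There is a natural map $C_k(F)\to\operatorname{Null}(\theta_k)$. It is an equivalence if $2k>p$, $r=p-k-1$ and $F$ is $(p-k)$–connected.*

*Proof.* Put $H(S)=R\wedge N(S)^\diamond$ and $Q(S)=\operatorname{Null}(R\to H(S))$. Their colimits are $H=D^{\otimes(k+1)}$ and $\operatorname{Null}(R\to H)$. The map $J(S)\to F\times Q(S)$, formula (2) and restriction along $\mu$ give a commutative diagram
$$\begin{array}{ccccc}C_k(F)&\longrightarrow&\operatorname{colim}\operatorname{Map}_{R/}(D,H(S))&\longrightarrow&\operatorname{colim}\operatorname{Map}(L,H(S))\\ \downarrow&&\downarrow&&\downarrow\\ *&\longrightarrow&\operatorname{Map}_{R/}(D,H)&\longrightarrow&\operatorname{Map}(L,H).\end{array}$$
The lower left corner is $\Gamma\operatorname{colim}J(S)$. By Lemma 2.1(1) the bottom row picks out $\theta_k$.

The module $H(S)$ is a sum of copies of $\Sigma^{k+1}R$, so it has no homotopy above degree $p$. Since $L$ has none below degree $p+1$, the space $\operatorname{Map}(L,H(S))$ is contractible. So the right column is the inclusion of the zero map, and the outer rectangle defines the required map.

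Now assume the additional hypotheses. The maps $J(S)\to F\times N(S)\to F\times Q(S)$ are $p$–connected by Lemmas 2.1(2) and 3.1(1), and $Q(S)$ is simply connected. By Proposition 2.4(b) the left square is a pullback.

Let $D'=\tau_{\le p}D$ be the cofibre of $\mu$. For each module $H'$ under $R$ there is a fibre sequence
$$\operatorname{Map}_{R/}(D',H')\to\operatorname{Map}_{R/}(D,H')\to\operatorname{Map}(L,H').$$
So the right square is a pullback provided that $\operatorname{Map}_{R/}(D',-)$ preserves the colimit of the $H(S)$.

By Poincaré duality, $H_i(F)=0$ for $k\le i<p$, and $H_{k-1}(F)$ is free. Hence $F\simeq T\cup e^p$ with $T$ finite of dimension at most $k-1$ [10, Proposition 4C.1]. In the cofibre sequence
$$R\wedge T^\diamond\to D\to\Sigma^{p+1}R$$
the first term has no homotopy above degree $k+r=p-1$. Therefore $D'\simeq R\wedge T^\diamond$, which is a finite module with cells of dimension at most $k$.

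It follows that the mapping spectra from $D'$ to the $H(S)$ are connective and that their formation commutes with colimits. So $\operatorname{Map}(D',-)$ preserves our colimit. Finally, $\operatorname{Map}_{R/}(D',H(S))$ is a fibre of the map from $\operatorname{Map}(D',H(S))$ to the connected space $\Omega^\infty H(S)$. Lemma 2.2 completes the proof. ∎

*Proof of Theorem 0.5(2) and (3).* Part (2) follows from Proposition 3.2 and Theorem 0.2.

For (3) take $R=R_0=H\mathbb Z$. The spaces $E$ and $B$ are simply connected. So the fibres can be oriented coherently, and $L$ is the constant family $\Sigma^{p+1}H\mathbb Z$. Thus $\theta_j=\mu\otimes e^{\otimes j}$ is an element of $\pi_{p+1}\Gamma(B;D^{\otimes(j+1)})$. The element $\theta_0$ is nonzero, as one sees on a single fibre.

Let $1\le j\le k$. In the cofibre sequence
$$D^{\otimes j}\wedge F_+\longrightarrow D^{\otimes j}\xrightarrow{\ \mathrm{id}\otimes e\ }D^{\otimes(j+1)}$$
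the second map sends $\theta_{j-1}$ to $\theta_j$. Poincaré duality on the fibres gives
$$\pi_{p+1}\Gamma(B;D^{\otimes j}\wedge F_+)\cong\pi_1\Gamma(E;\pi^*D^{\otimes j}).$$
The homotopy of $D^{\otimes j}$ lies in degrees $2j$ to $j(p+1)$. So the right side has a finite filtration by subquotients of the groups $H^i(E;\pi_{i+1}D^{\otimes j})$ with $1\le i\le k(p+1)-1$. These groups vanish by hypothesis. Hence $\theta_{j-1}\ne0$ implies $\theta_j\neq0$. We conclude that $\theta_k\ne0$, and Proposition 3.2 gives $\operatorname{cat}\mathcal F>k$. ∎

Corollary 0.6 is the case $k=p-1$ of (3).

## 4 Tangential LS–category of homotopy sphere bundles

In this section and the next, $F$ is a homotopy $p$–sphere. For a map $f\colon F\to Z$ let $\operatorname{Con}(f)$ be the space of its extensions over the cone on $F$. This is the fibre over $f$ of the inclusion $Z\to\operatorname{Map}(F,Z)$ of the constant maps. If $f$ is nullhomotopic, then $\operatorname{Con}(f)\simeq\Omega^{p+1}Z$, though not naturally.

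**Theorem 4.1** *For every $k\ge1$ there is a natural equivalence*
$$C_k(F)\simeq\operatorname{Con}\big(\iota\colon F\to Z_k(F)\big).$$

*Proof.* Put $P(S)=\tau_{\le p-1}N(S)$. This space is connected. By Lemma 2.1(2) with $r=p-1$, the map $J(S)\to F\times P(S)$ is $p$–connected. Since $F$ is $(p-1)$–connected, the inclusion of constant maps $P(S)\to\operatorname{Map}(F,P(S))$ is an equivalence. So Proposition 2.4(a) applies and gives a pullback square
$$\begin{array}{ccc}C_k(F)&\longrightarrow&Z_k(F)\\ \downarrow&&\downarrow\\ *&\longrightarrow&\operatorname{Map}(F,Z_k(F)).\end{array}$$
The right map is the inclusion of the constants. The bottom map picks out $\iota$ by Lemma 2.1(1). ∎

Each $z\in F^{*k}$ gives a cone $F*\{z\}\subset F^{*(k+1)}$ on the first factor. So there is a natural map
$$j\colon F^{*k}\to\operatorname{Con}(\iota).\tag{3}$$
In particular, $\operatorname{cat}\mathcal F\le k$ if the $k$–fold fibrewise join of $E$ has a section. This is the upper bound noted at the end of [19].

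**Proposition 4.2** *If $2\le k<p$, then $\pi_iC_k(F)=0$ for $i>3p(p-2)-2$.*

*Proof.* The functor $H_k$ identifies the homotopy category of finite wedges of $k$–spheres with the category of finitely generated free abelian groups. Hence $\pi_tN(S)=T_t(A(S))$ for a functor $T_t$ on the latter category, where
$$A(S)=H_kN(S)=\widetilde H_0(S)^{\otimes(k+1)}.$$
By Hilton's theorem [11], the $m$–th cross effect of $T_t$ is a sum of groups $\pi_t(S^n)$ with $n\ge m(k-1)+1$. So $T_t$ is polynomial of degree at most $(t-1)/(k-1)$.

In the derived category, the colimit of the $A(S)$ is the $(k+1)$–st tensor power of the reduced chain complex of $F$. This is $\mathbb Z$ in degree $(k+1)p$. Nonabelian derived functors preserve sifted colimits [14, Proposition 5.5.8.15]. Therefore the homology groups of $\operatorname{colim}T_t(A(S))$ are the Dold–Puppe derived functors $L_iT_t(\mathbb Z,(k+1)p)$.

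For a functor $T$ of degree at most $d$ one has $L_iT(\mathbb Z,n)=0$ for $i>dn$ [8, Section 4]. So for $k\le t\le p-1$ the space $\operatorname{colim}K(\pi_tN(S),t)$ has no homotopy above degree
$$t+\frac{t-1}{k-1}(k+1)p\ \le\ p-1+3p(p-2).$$
By Lemma 2.2, the colimit over $\mathcal D_*$ preserves the fibre sequences
$$K(\pi_tN(S),t)\to\tau_{\le t}N(S)\to\tau_{\le t-1}N(S).$$
Hence $Z_k(F)$ satisfies the same bound. Now use $C_k(F)\simeq\Omega^{p+1}Z_k(F)$. ∎

*Proof of Theorem 0.3.* The fibres are not contractible, so $\operatorname{cat}\mathcal F\ge1$. The upper bound $p$ was obtained after Lemma 2.3.

A section of the family $\operatorname{Con}(\iota)$ consists of a section $s$ of $Z_k(E)$ and a homotopy over $B$ from $\iota$ to $s\circ\pi$. So (1) follows from Theorems 0.2 and 4.1. For $k=1$ the space $N(S)$ is a graph, and truncation does not change it. Thus $Z_1(F)=F*F$, which proves (2). Part (4) follows from Proposition 4.2 by obstruction theory.

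For (3) take $R=R_{p-k-1}$. The module $D\simeq\Sigma^{p+1}R$ is invertible, and $\mu$ is an equivalence. So $\operatorname{Null}(\theta_k)$ is naturally equivalent to $\operatorname{Null}(e^{\otimes k})$. Proposition 3.2 shows that $e^k=0$ is necessary, and that it is sufficient when $2k>p$.

Finally, $F^{*k}$ is a homotopy sphere of dimension $n=k(p+1)-1\ge p$. By Lemma 3.1(1) the map $F^{*k}\to\operatorname{Null}(e^{\otimes k})$ is $(n+p-k)$–connected, and $n+p-k=(k+1)p-1$. If $e^k=0$ and $\dim B<(k+1)p$, the $k$–fold fibrewise join of $E$ therefore has a section. The map $j$ then gives $\operatorname{cat}\mathcal F\le k$. ∎

**Example 4.3** Consider $(S^p\times S^m)/\pm1\to\mathbb RP^m$. Modulo $2$ its Euler class is the $(p+1)$–st power of the generator of $H^1(\mathbb RP^m;\mathbb Z/2)$. So $e^k\ne0$ if $k(p+1)\le m$. Otherwise the $k$–fold join has a section for dimension reasons. Hence
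$$\operatorname{cat}\mathcal F=\min\Big\{p,\ \Big\lfloor\frac m{p+1}\Big\rfloor+1\Big\}.$$
The lift of $\mathcal F$ to the double cover $S^p\times S^m$ has category $1$.

In the same way, the Hopf fibration $S^{4n+3}\to\mathbb HP^n$ has category $\min\{3,n+1\}$, and $S^{15}\to S^8$ has category $2$. The case $S^7\to S^4$ shows that the connectivity in Corollary 0.6 cannot be lowered for $p=3$.

## 5 Foliations of category 1

By Theorem 4.1, $C_1(F)\simeq\operatorname{Con}(F\to F*F)\simeq\Omega^{p+1}S^{2p+1}$.

**Lemma 5.1** *Up to sign, $j\colon F\to C_1(F)$ induces the $(p+1)$–fold suspension on homotopy groups.*

*Proof.* A family of extensions of $\iota$ over the cone, parametrized by $S^p$, is a map $F*S^p\to F*F$ extending $\iota$. The degree of this map identifies $\pi_pC_1(F)$ with $\mathbb Z$. The family $j$ corresponds to the identity of $F*F$, so it is a generator. Hence $j$ is homotopic to the suspension map $S^p\to\Omega^{p+1}S^{2p+1}$, possibly followed by inversion of loops. ∎

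**Proposition 5.2**

1. *Let $B=S^m$, $m\ge2$, and let $\alpha\in\pi_{m-1}(S^p)$ be the image of a generator of $\pi_m(B)$ under the boundary homomorphism. Then $\operatorname{cat}\mathcal F=1$ if $\Sigma^{p+1}\alpha=0$, and $\operatorname{cat}\mathcal F=2$ otherwise.*
2. *If $\dim B\le3p$, then $\operatorname{cat}\mathcal F=1$ if and only if the stable cohomotopy Euler class vanishes.*

*Proof.* (1) The sphere is covered by two discs, so $E*_BE$ has a section and $\operatorname{cat}\mathcal F\le2$. The only obstruction to a section of $C_1(E)$ is $j_*\alpha$. Apply Lemma 5.1.

(2) Take $R=\mathbb S$, $D=\Sigma^\infty F^\diamond$, $H=D\otimes D$ and $Q=\operatorname{Null}(e\otimes e)$. Under formula (2), the constant maps $F\to Q$ form the fibre over $0$ of $\operatorname{Map}_{\mathbb S/}(D,H)\to\operatorname{Map}(D,H)$. Hence
$$\operatorname{Con}(F\to F*F\to Q)\simeq\operatorname{Null}(\mathrm{id}_D\otimes e)\simeq\operatorname{Null}(e).$$
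The map $F*F\to Q$ is $(4p+1)$–connected by Lemma 3.1. So the induced map $C_1(F)\to\operatorname{Null}(e)$ is $3p$–connected, and sections over $B$ lift along it. ∎

**Example 5.3** For $\mathbb CP^3\to S^4$ we have $\alpha=\pm\eta$, because $\pi_3(\mathbb CP^3)=0$. The Hopf map $\eta$ is stably essential, so $\operatorname{cat}\mathcal F=2$. The ordinary Euler class is zero. Thus for $p=2$ and $k=1$ neither strict inequality in Theorem 0.3(3) can be relaxed.

The pullback by a map of degree $2$ has $\alpha=\pm2\eta$. This element is nonzero, but its suspension vanishes. So that bundle has category $1$ and no section.

**Example 5.4** Let $E$ be the twistor space of a closed connected oriented Riemannian $4$–manifold $B$ with Euler characteristic $\chi$ and signature $\sigma$. Then $\operatorname{cat}\mathcal F=1$ if $4$ divides $\chi+\sigma$, and $\operatorname{cat}\mathcal F=2$ otherwise.

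To see this, let $B_0$ be the complement of an open disc. By Hirzebruch and Hopf [12], $E$ has sections over $B_0$. Such a section is an almost complex structure, whose first Chern class $c$ reduces to $w_2(B)$. The obstruction to extending it is
$$\pm\tfrac14(c^2-2\chi-3\sigma)\in\pi_3(S^2)=\mathbb Z.$$
Since $c^2\equiv\sigma \pmod 8$, this number has the parity of $(\chi+\sigma)/2$. By Lemma 5.1 the map $j$ is $3$–connected and is reduction modulo $2$ on $\pi_3$. So every section of $C_1(E)$ over $B_0$ comes from $E$ up to homotopy, and it extends over $B$ exactly when $(\chi+\sigma)/2$ is even.

Proposition 4.2 suggests the following question about the remaining unstable range.

**Problem 5.5** For $2\le k\le p/2$, express the finitely many obstructions to a section of $C_k(E)$ in terms of cohomology operations and characteristic classes. The first case is $k=2$ for $4$–sphere bundles.
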